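\documentclass{article}
\usepackage[a4paper,total={140mm,237mm},left=35mm,top=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}

\title{A supersimple $\omega$-categorical theory whose invariant Keisler measures are all finitely satisfiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

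\begin{document}
\maketitle

\begin{abstract}
Marimon showed that a non-forking formula in a supersimple $\omega$-categorical theory can be universally measure zero. We show that this can happen to the greatest possible extent, and over all sets of parameters at once. We build an $\omega$-categorical theory of $SU$-rank $1$, in a finite language, in which a formula is universally measure zero over a set $A$ if and only if it has no solution in $\acl(A)$. In this theory, the measures invariant over a model are exactly those finitely satisfiable in it, and every definable measure is a countable average of realised types.
\end{abstract}

\section{Introduction}

A formula is \textbf{universally measure zero} over $A$ if it is null for all $A$-invariant global Keisler measures. Write $\OO(A)$ for the set of such formulas, $F(A)$ for the formulas which fork over $A$, and $\II(A)$ for the formulas without a solution in $\acl(A)$. In any theory,
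\[F(A)\subseteq\OO(A)\subseteq\II(A).\]
The first inclusion is an equality in stable theories. We determine how far from an equality it can be in a simple theory.\\

Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay and Ramsey \cite{seven} found the first simple theory with $F(\emptyset)\neq\OO(\emptyset)$, and Pillay and Stonestrom \cite{PS} later found an NIP one. Marimon \cite{Marimon} obtained supersimple $\omega$-categorical examples from Hrushovski constructions. Braunfeld, Jahel and Marimon \cite{BJM} then gave continuum many homogeneous ternary examples of $SU$-rank $1$, among them the generic tetrahedron-free $3$-hypergraph. These $\omega$-categorical examples still carry many invariant measures, since every type over $\emptyset$ extends to an invariant global type. There is also, in \cite{seven}, a simple theory with a sort carrying no $\emptyset$-invariant measure. It comes from a group which is not definably amenable, and the same paper shows that no such group is definable in an $\omega$-categorical theory.\\

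Removing the $\emptyset$-invariant measures says little about other bases. Every type over a model has an invariant extension, namely a coheir. So the most that one can ask is that finite satisfiability be the \emph{only} source of invariant measures, that is, $\OO(A)=\II(A)$ for all $A$. We prove that this occurs.

\begin{introthm}
There is an $\omega$-categorical supersimple theory $T$ of $SU$-rank $1$, with $\acl(\emptyset)=\emptyset$, such that for every small set $A$ and every formula $\phi(x,b)$, in any finite tuple of variables $x$,
\[\phi(x,b)\text{ is universally measure zero over }A\iff\phi(x,b)\text{ has no solution in }\acl(A).\]
\end{introthm}

The equivalence also holds in $T^{eq}$ (Corollary \ref{eq}). We can take $T$ to have independent $n$-amalgamation for all $n$ (Theorem \ref{generic}) or, alternatively, to have a finite relational language (Theorem \ref{finite}).

The gap between forking and measure in $T$ cannot be widened. In one variable, $F(A)$ consists only of the \emph{finite} sets missing $\acl(A)$, which fork in any theory, whereas $\OO(A)$ consists of \emph{all} definable sets missing $\acl(A)$. We deduce that every invariant type over a model is a coheir, and that there are no definable types or measures other than the trivial ones, whatever parameters are allowed (Corollaries \ref{bases} and \ref{definable}).\\

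We build on three earlier ideas. The ambient structure is a version of Hrushovski's simple $\omega$-categorical construction \cite{Hr97}, \cite[\S6.2.1]{Wagner}. As in \cite{seven}, a type determines a colouring of the universe subject to local constraints. As in \cite{Marimon}, which uses a theorem of Jahel and Tsankov \cite{JT}, we exploit pairs of tuples which fork but look independent to invariant measures. The new ingredient is to give each complete type $\psi(x,y)$ its own hyperedge relation, whose constraint binds only those $x$ satisfying $\psi(x,b)$. When $\psi(x,b)$ has no solution in $\acl(A)$, no tuple from $\acl(A)$ is bound by this constraint. This is what lets us work over an arbitrary $A$.\\

Section \ref{prelim} collects basic facts on measures and predimensions. Section \ref{crit} gives a criterion, valid in any theory, for being universally measure zero. In Section \ref{amalg} we define a class of finite structures and prove its amalgamation properties. In Section \ref{example} we study its generic structure and prove the main theorem. We assume familiarity with $\omega$-categoricity, Fra\"iss\'e constructions and basic simplicity theory, for which \cite{Hodges,Wagner} suffice. No ergodic theory is needed.\\

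Throughout, $\MM$ is a monster model and $A$ a small subset of it. Lowercase letters may denote finite tuples. We identify a tuple with its set of entries when convenient, and often write unions by juxtaposition. We put $[n]=\{1,\dots,n\}$.

\section{Keisler measures and predimensions}\label{prelim}

\subsection{Keisler measures}

A \textbf{Keisler measure} in the variables $x$ is a finitely additive probability measure $\mu$ on the $\MM$-definable subsets of $\MM^x$. It is \textbf{$A$-invariant} if $\mu(\phi(x,b))$ depends only on $\phi$ and $\tp(b/A)$. It is \textbf{finitely satisfiable} in $A$ if every formula of positive measure has a solution in $A$. Finite satisfiability implies invariance: if $b\equiv_A b'$, then $\phi(x,b)\triangle\phi(x,b')$ has no solution in $A$.

The inclusion $F(A)\subseteq\OO(A)$ is well known \cite{seven}. For $\OO(A)\subseteq\II(A)$, suppose that $\phi(x,b)$ has a solution $a$ in $\acl(A)$. The uniform measure on the finitely many $A$-conjugates of $a$ is then $A$-invariant and positive on $\phi(x,b)$.

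\subsection{Predimensions}

Let $D$ be a finite set with a finite family of \textbf{edges}, each of which is a labelled tuple from $D$. For $Y\subseteq D$ let
\[\delta(Y)=|Y|-\#\{\text{edges contained in }Y\}.\]
This function is submodular: $\delta(Y\cup Z)+\delta(Y\cap Z)\leq\delta(Y)+\delta(Z)$. Equality holds exactly when every edge in $Y\cup Z$ lies in $Y$ or in $Z$. We call $Y$ \textbf{closed}, and write $Y\leq D$, if $\delta(Z)>\delta(Y)$ whenever $Y\subsetneq Z\subseteq D$. The next facts are standard.

\begin{lemma}\label{basic} Let $Y\leq D$.
\begin{enumerate}[label=(\alph*)]
\item If $Z\subseteq D$ and $Z\not\subseteq Y$, then $\delta(Z\cap Y)<\delta(Z)$.
\item If $W\leq Y$, then $W\leq D$.
\item Each $W\subseteq D$ has a least closed superset $\cl(W)$. It is the largest of the supersets of $W$ which minimise $\delta$. If $W\subseteq Y$, its closures in $Y$ and in $D$ agree.
\end{enumerate}
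\end{lemma}
\begin{proof}
Part (a) follows from submodularity and $\delta(Y\cup Z)>\delta(Y)$, and (b) follows from (a). By (a), every minimising superset of $W$ lies inside every closed superset of $W$. A maximal minimising superset is closed, so (c) follows.
\end{proof}

Put $d(W)=\delta(\cl(W))$ and $d(W/Y)=d(WY)-d(Y)$. The function $d$ is monotone and submodular. For a point $a$ we have $d(a/Y)\leq1$, and $d(a/Y)=0$ if and only if $a\in\cl(Y)$. So when $\delta\geq0$, the operator $\cl$ is a pregeometry with dimension $d$.

\section{A criterion for measure zero}\label{crit}

In this section the theory is arbitrary. The argument below plays the role that the theorem of Jahel and Tsankov plays in \cite{Marimon}. It is a second moment computation, in the spirit of Hrushovski's observation that correlations with respect to an invariant measure are stable \cite{Hr12}.

Let $\Gamma_k$ be the disjoint union of $k$ stars, with centres $u_i$ and leaves $v_{ij}$ for $i,j\in[k]$, where $u_i$ is adjacent to $v_{ij}$.

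\begin{prop}\label{criterion}
Let $\psi(x)$ be a formula with parameters in $\MM$. Let $\chi(x,z)$ be a function to a set of size $q<\omega$, with $\emptyset$-definable fibres. Suppose that for each $k\geq2$ there are tuples $(\alpha_u)_{u\in\Gamma_k}$ such that:
\begin{enumerate}[label=(\roman*)]
\item if $u,v$ are adjacent, then $\psi(x)$ implies $\chi(x,\alpha_u)\neq\chi(x,\alpha_v)$;
\item all ordered pairs $(\alpha_u,\alpha_v)$ with $u,v$ distinct and non-adjacent have the same type over $A$.
\end{enumerate}
Then $\psi(x)\in\OO(A)$.
\end{prop}
\begin{proof}
Fix $k$ and an $A$-invariant measure $\mu$. Let $f_u(x)\in\mathbb{R}^q$ be the standard basis vector indexed by $\chi(x,\alpha_u)$, and write $\langle f,f'\rangle=\int f\cdot f'\,\mathrm{d}\mu$. All our functions are constant on the parts of one finite definable partition, so the integrals are finite sums. We have $\|f_u\|=1$ and
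\[\langle f_u,f_v\rangle=\mu\big(\chi(x,\alpha_u)=\chi(x,\alpha_v)\big)\geq0.\]
By (ii), this takes a single value $\theta$ on distinct non-adjacent pairs. Set
\[g=\frac1k\sum_i f_{u_i},\qquad h_i=\frac1k\sum_j f_{v_{ij}}.\]
Then $\|g\|^2=\|h_i\|^2=\frac1k+\frac{k-1}{k}\theta$ and $\langle g,h_i\rangle\geq\frac{k-1}{k}\theta$. Hence $\|g-h_i\|^2\leq2/k$.

By (i), $\langle\mathbf{1}_\psi f_{u_i},h_i\rangle=0$. Each $g(x)$ is a probability vector, so $g(x)\cdot g(x)\geq1/q$. The Cauchy--Schwarz inequality now gives
\[\frac{\mu(\psi)}{q}\leq\langle\mathbf{1}_\psi g,g\rangle=\frac1k\sum_i\langle\mathbf{1}_\psi f_{u_i},g-h_i\rangle\leq\sqrt{2/k}.\]
As $k$ was arbitrary, $\mu(\psi)=0$.
\end{proof}

\section{Coloured hypergraphs and amalgamation}\label{amalg}

We now look for a simple theory in which Proposition \ref{criterion} applies to every complete formula $\psi(x,b)$ in $\II(A)$.

\subsection{The class}

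The language $\mathcal{L}$ has a relation $R_{\ell,m}$ of arity $\ell+2m$ for all $\ell\geq1$ and $m\geq3$. It also has a relation $C_{k,i}$ of arity $k+1$ for all $k\geq1$ and $i\in[3]$. A \textbf{coloured hypergraph} is an $\mathcal{L}$-structure in which:
\begin{itemize}
\item each $R_{\ell,m}$ holds only of tuples with distinct entries;
\item the $C_{k,i}$ encode a function assigning a colour $c(X,a)\in[3]$ to each finite non-empty set $X$ and each point $a$, possibly in $X$. That is, $C_{k,i}(x_1,\dots,x_k,a)$ holds exactly when the $x_j$ are distinct and $c(\{x_1,\dots,x_k\},a)=i$.
\end{itemize}
Up to isomorphism there are finitely many coloured hypergraphs of each finite size. For tuples $a$ and $\alpha=(\alpha^1,\dots,\alpha^m)$ we write $c(a,\alpha)=(c(X,\alpha^1),\dots,c(X,\alpha^m))$, where $X$ is the set of entries of $a$.

The edges are the true instances $R_{\ell,m}(b,\alpha,\beta)$, where $|b|=\ell$ and $|\alpha|=|\beta|=m$. Colours do not contribute to $\delta$.

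An \textbf{$\ell$-pattern} is the isomorphism type of a triple $(P,a,b)$, where $P$ is a finite coloured hypergraph, $a$ is a non-empty tuple from $P$, and $b$ is an $\ell$-tuple of distinct points of $P$. Its \textbf{signature} is $c(a,b)\in[3]^\ell$. For each $\ell$, enumerate the $\ell$-patterns as $(\pi_{\ell,m})_{m\geq3}$, and let $\sigma_{\ell,m}$ be the signature of $\pi_{\ell,m}$. In a finite coloured hypergraph, the \textbf{pattern of} $(a,b)$ is the isomorphism type of $(\cl(ab),a,b)$.

\begin{definition}
Let $\K$ be the class of finite coloured hypergraphs $D$, including the empty one, such that:
\begin{enumerate}[label=(K\arabic*),leftmargin=3em]
\item every non-empty $Y\subseteq D$ satisfies $\delta(Y)\geq1$ and $|Y|\leq2^{\delta(Y)^2}$;
\item if $R_{\ell,m}(b,\alpha,\beta)$ holds and $(a,b)$ has pattern $\pi_{\ell,m}$, then $c(a,\alpha)\neq c(a,\beta)$.
\end{enumerate}
\end{definition}

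By Lemma \ref{basic}(c), patterns may be computed in any closed substructure containing the tuples. In particular, closed substructures of members of $\K$ are in $\K$.

Call a map $\kappa:D\to[3]$ \textbf{safe} for the edge $R_{\ell,m}(b,\alpha,\beta)$ if $\kappa(b)\neq\sigma_{\ell,m}$ or $\kappa(\alpha)\neq\kappa(\beta)$. If $c(a,\cdot)$ is safe for an edge, then (K2) holds for $a$ and that edge, whatever the pattern of $(a,b)$ is. To find safe maps we use Hall's theorem, as is usual when orienting sparse hypergraphs (cf.\ \cite{EHN}).

\begin{lemma}\label{safe}
Let $D$ be a finite set equipped with edges as above. Let $O\subseteq D$ satisfy $\delta(Y)\geq\delta(O)$ whenever $O\subseteq Y\subseteq D$. Then each map $O\to[3]$ extends to a map $\kappa:D\to[3]$ which is safe for all edges not contained in $O$.
\end{lemma}
\begin{proof}
Take any $k$ edges not contained in $O$, and let $Z$ be the set of their entries outside $O$. Then $0\leq\delta(O\cup Z)-\delta(O)\leq|Z|-k$. By Hall's theorem we can assign to each edge $e\not\subseteq O$ an entry $w(e)\notin O$, injectively. For $e=R_{\ell,m}(b,\alpha,\beta)$ we make one demand, which ensures safety for $e$:
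\begin{itemize}
\item if $w(e)$ is the $i$th entry of $b$, then $\kappa(w(e))$ must differ from the $i$th entry of $\sigma_{\ell,m}$;
\item if $w(e)$ is $\alpha^i$ or $\beta^i$, then $\kappa(\alpha^i)\neq\kappa(\beta^i)$.
\end{itemize}
We show, by induction on $Z\subseteq D\setminus O$, that the demands mentioning only points of $O\cup Z$ can be met. There are at most $|Z|$ of them, since each has $w(e)\in Z$, and each mentions at most two points. So if $Z\neq\emptyset$, some $z\in Z$ is mentioned by at most two of them. Colour $Z\setminus\{z\}$ by induction. At most two colours are then forbidden for $z$.
\end{proof}

\subsection{Higher amalgamation}

For $n\geq2$, an \textbf{$n$-system} is a family $(B_s)_{s\subsetneq[n]}$ of members of $\K$ such that $B_s\cap B_t=B_{s\cap t}$, and $B_s$ is a closed substructure of $B_t$ for $s\subseteq t$. For $|s|\geq2$ we also require that $B_s$ is the closure in $B_s$ of $\bigcup_{i\in s}B_{\{i\}}$, and that
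\begin{equation}\label{add}
\delta(B_s)-\delta(B_\emptyset)=\sum_{i\in s}\big(\delta(B_{\{i\}})-\delta(B_\emptyset)\big).
\end{equation}
A $2$-system is just an amalgamation problem for closed embeddings.

\begin{prop}\label{namalg}
The union $D$ of an $n$-system can be made into a member of $\K$ in which every $B_s$ is a closed substructure, and so that \eqref{add} also holds for $s=[n]$ with $B_{[n]}=D$.
\end{prop}
\begin{proof}
The edges of $D$ are those of the $B_s$. The \emph{support} of a point or an edge is the least $s$ such that $B_s$ contains it. For $Y\subseteq D$, let $\delta_s(Y)$ be the number of points of $Y$ with support $s$ minus the number of edges in $Y$ with support $s$. Thus
\[\delta(Y)=\sum_s\delta_s(Y),\qquad\delta(Y\cap B_t)=\sum_{s\subseteq t}\delta_s(Y).\]
By \eqref{add} and induction, $\delta_s(D)=0$ for $|s|\geq2$. This gives the formula for $\delta(D)$.

\medskip\noindent\emph{Step 1: $\delta_s(Y)\geq0$ for all $s$ and $Y$.} Let $Y'=(Y\cap B_s)\cup\bigcup_{t\subsetneq s}B_t$. It has the same points of support $s$ as $Y$, and contains all edges of support $s$ in $Y$. So
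\[\delta_s(Y)\geq\delta_s(Y')=\delta(Y')-\sum_{t\subsetneq s}\delta_t(D).\]
If $s=\emptyset$, the right side is $\delta(Y')\geq0$. If $|s|=1$, it is $\delta(Y')-\delta(B_\emptyset)\geq0$. If $|s|\geq2$, it is $\delta(Y')-\delta(B_s)$, which is non-negative because $B_s$ is the closure of $Y'$ in $B_s$.

Applying this to the set of entries of an edge, we see that every edge has an entry with the same support as the edge.

\medskip\noindent\emph{Step 2: $B_t\leq D$.} Let $Y\supsetneq B_t$, and let $s$ be the support of a point of $Y\setminus B_t$. By Step 1 and $B_{s\cap t}\leq B_s$,
\[\delta(Y)-\delta(B_t)=\sum_{r\not\subseteq t}\delta_r(Y)\geq\sum_{r\subseteq s,\ r\not\subseteq t}\delta_r(Y)=\delta(Y\cap B_s)-\delta(B_{s\cap t})>0.\]

\noindent\emph{Step 3: (K1).} We may assume that $Y$ lies in no $B_t$. Put $k=\delta(Y)$. Lemma \ref{basic}(a) gives $0\leq\delta(Y\cap B_t)<k$ for all $t$. Hence $k\geq1$ and $|Y\cap B_t|\leq2^{(k-1)^2}$.

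By Step 1, at most $k$ sets $s$ have $\delta_s(Y)>0$. Let $t^*$ be the union of those which are contained in $t$. Then $\delta(Y\cap B_{t^*})=\delta(Y\cap B_t)$, so $Y\cap B_{t^*}=Y\cap B_t$ by Lemma \ref{basic}(a). There are at most $2^k$ possibilities for $t^*$. Therefore $|Y|\leq2^k2^{(k-1)^2}\leq2^{k^2}$.

\medskip\noindent\emph{Step 4: the colours.} Fix a non-empty $X\subseteq D$. Let $O$ be the union of those $B_t$ which contain $X$; it may be empty. The system already defines $c(X,\cdot)$ on $O$, consistently since $B_s\cap B_t=B_{s\cap t}$. Let
\[\mathcal{S}=\{s:s\subseteq t\text{ for some }t\text{ with }X\subseteq B_t\}.\]
A point lies in $O$ exactly when its support is in $\mathcal{S}$. By the end of Step 1, the same is true of edges. So for $Y\supseteq O$ we have $\delta(Y)-\delta(O)=\sum_{s\notin\mathcal{S}}\delta_s(Y)\geq0$. Extend $c(X,\cdot)$ to $D$ using Lemma \ref{safe}.

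Having done so for every $X$, we check (K2) for an edge $e$ and a tuple with set of entries $X$. If $e\not\subseteq O$, then $c(X,\cdot)$ is safe for $e$. Otherwise the support of $e$ is in $\mathcal{S}$, so $e$ and $X$ lie in a common $B_t$. This is closed in $D$ and satisfies (K2).
\end{proof}

\subsection{Attaching forests}

The next lemma provides the configurations needed for Proposition \ref{criterion}. Let $B\in\K$, let $b$ be an $\ell$-tuple of distinct points of $B$, and let $m\geq3$. Let $\Gamma$ be a finite forest with an orientation. Form $D$ by adding to $B$ disjoint $m$-tuples $\alpha_u$ of distinct new points, one for each $u\in\Gamma$, and the edge $R_{\ell,m}(b,\alpha_u,\alpha_v)$ for each arc $(u,v)$.

\begin{lemma}\label{forest}
Suppose that, for each non-empty $X\subseteq B$, the map $c(X,\cdot)$ has been extended to $D$. Suppose also that $c(a,\alpha_u)\neq c(a,\alpha_v)$ whenever $(u,v)$ is an arc, $a$ is in $B$, and $(a,b)$ has pattern $\pi_{\ell,m}$ in $B$. Then the remaining colours can be chosen so that:
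\begin{enumerate}[label=(\alph*)]
\item $B\leq D\in\K$, and $c(X,\cdot)$ is safe for every edge whenever $X\not\subseteq B$;
\item if $E\leq B$ and $u,v$ are distinct and non-adjacent, then $E\alpha_u\alpha_v\leq D$. Among such pairs, the quantifier-free type of $(\alpha_u,\alpha_v)$ over $E$ is determined by the values $c(X,\alpha_u)$ and $c(X,\alpha_v)$ for $X\subseteq E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Y\subseteq D$, let $W=\{u:\alpha_u\subseteq Y\}$, and let $\epsilon$ be the number of arcs within $W$. Then
\begin{equation}\label{est}
\delta(Y)\geq\delta(Y\cap B)+|Y\setminus B|-\epsilon,\qquad\epsilon\leq|W|\leq|Y\setminus B|/3.
\end{equation}
Suppose that $Y\not\subseteq B$, and put $k=\delta(Y)$. By \eqref{est}, $k>\delta(Y\cap B)\geq0$, which shows that $B\leq D$ and $k\geq1$. Moreover $|Y\cap B|\leq2^{(k-1)^2}$ and $|Y\setminus B|\leq\lfloor3k/2\rfloor$. Both bounds are at most $2^{k^2-1}$, so (K1) holds.

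Let $b_1$ be the first entry of $b$. By (K1), Lemma \ref{safe} applies to $O=\{b_1\}$ in $B$. It gives $\kappa:B\to[3]$, safe for all edges of $B$, with $\kappa(b_1)$ different from the first entry of $\sigma_{\ell,m}$. Extend $\kappa$ by the value $1$ on $D\setminus B$. As $\kappa(b)\neq\sigma_{\ell,m}$, it is safe for the new edges too. Put $c(X,\cdot)=\kappa$ for every $X\not\subseteq B$. Now (K2) holds for tuples not in $B$ by safety. For tuples in $B$ it follows from the hypothesis and from $B\in\K$. This proves (a).

For (b), the set $E\alpha_u\alpha_v$ contains no new edge, so its predimension is $\delta(E)+2m$. Let $Y\supsetneq E\alpha_u\alpha_v$. If $W=\{u,v\}$, then $\epsilon=0$, and \eqref{est} together with $E\leq B$ gives $\delta(Y)>\delta(E)+2m$. If $|W|\geq3$, then $\epsilon\leq|W|-1<m(|W|-2)$, and \eqref{est} gives the same conclusion. Finally, every subset $X$ of $E\alpha_u\alpha_v$ not contained in $E$ has $c(X,\cdot)=\kappa$, which is constant on the new points. The claim about types follows.
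\end{proof}

\section{The example}\label{example}

\subsection{The generic structure}

By Proposition \ref{namalg} with $n=2$, the class $\K$ has amalgamation for closed embeddings, and $\emptyset$ is closed in each of its members. The usual Fra\"iss\'e construction gives a countably infinite coloured hypergraph $\mathcal{M}$, the union of a chain $M_0\leq M_1\leq\cdots$ from $\K$, with the following \textbf{extension property}. If $B\leq\mathcal{M}$ is finite and $B\leq D\in\K$, then $D$ embeds over $B$ onto a closed subset of $\mathcal{M}$. Here closedness, closures and patterns of finite sets are computed in any large enough $M_i$. Let $T=\mathrm{Th}(\mathcal{M})$.

We use \textbf{independent $n$-amalgamation} over an algebraically closed set $E$ in the usual sense. One is given complete types $p_s$ over $E$ for $s\subsetneq[n]$, where $p_s$ describes an $E$-independent family $(a_i)_{i\in s}$ together with an enumeration of its algebraic closure over $E$. These satisfy $p_s\subseteq p_t$ for $s\subseteq t$, and $p_s,p_t$ share only the variables of $p_{s\cap t}$. One asks for a common realisation with $a_1,\dots,a_n$ independent over $E$. The case $n=3$ gives the independence theorem over $E$.

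\begin{theorem}\label{generic}
The theory $T$ is $\omega$-categorical and supersimple of $SU$-rank $1$. Moreover:
\begin{itemize}
\item isomorphisms between finite closed sets are elementary;
\item $\acl=\cl$ on finite sets, and in particular $\acl(\emptyset)=\emptyset$;
\item $T$ has independent $n$-amalgamation over finite algebraically closed sets, for all $n$.
\end{itemize}
\end{theorem}
\begin{proof}
By back-and-forth, isomorphisms between finite closed subsets of $\mathcal{M}$ extend to automorphisms. By (K1), $|\cl(Y)|\leq2^{|Y|^2}$. As there are finitely many coloured hypergraphs of each size, $T$ is $\omega$-categorical. Consequently $\cl$, $d$ and patterns are definable on tuples of any fixed length. The description of types, the extension property and (K2) therefore hold in $\MM$ as well.

Since $\cl(Y)$ is finite and $Y$-invariant, it lies in $\acl(Y)$. If $a\notin\cl(Y)$, amalgamating disjoint copies of $\cl(Ya)$ over $\cl(Y)$ gives arbitrarily many conjugates of $a$ over $Y$. So $\acl=\cl$ is a pregeometry with dimension $d$. For now, let ``independent'' refer to this pregeometry.

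An independent $n$-amalgamation problem over a finite closed $E$ describes an $n$-system with $B_\emptyset=E$. Embed the structure $D$ of Proposition \ref{namalg} as a closed set over $E$. Each $B_s$ is closed, so it realises $p_s$. The set $D$ is the closure of the $B_{\{i\}}$, so the formula for $\delta(D)$ says that these are independent over $E$.

Next we prove the independence theorem over a model $N$. Let $a_1,a_2,b_1,b_2$ be finite tuples with $a_1\equiv_Na_2$, such that each of the pairs $(b_1,b_2)$, $(a_1,b_1)$, $(a_2,b_2)$ is independent over $N$. Put $r=d(a_1/N)$. For every large enough finite closed $E\subseteq N$, the same hypotheses hold over $E$, and $d(a_1/E)=r$. So there is $a$ with $a\equiv_{Eb_i}a_i$ for $i=1,2$ and $d(a/Eb_1b_2)\geq r$. These conditions on $a$ are definable and become stronger as $E$ grows. By compactness a single $a$ satisfies them all, as required.

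By the Kim--Pillay theorem \cite[Theorem 4.2]{KP}, if an invariant independence relation satisfies symmetry, transitivity, finite and local character, extension, and the independence theorem over models, then the theory is simple and the relation is non-forking. All but the last of these hold for algebraic independence whenever $\acl$ is a pregeometry. So $T$ is simple and forking is algebraic dependence. Hence $T$ has $SU$-rank $1$.
\end{proof}

\subsection{Its invariant measures}

\begin{theorem}\label{main}
There is an $\omega$-categorical supersimple theory $T$ of $SU$-rank $1$, with $\acl(\emptyset)=\emptyset$, such that for every small set $A$ and every formula $\phi(x,b)$, in any finite tuple of variables $x$,
\[\phi(x,b)\text{ is universally measure zero over }A\iff\phi(x,b)\text{ has no solution in }\acl(A).\]
\end{theorem}
\begin{proof}
Take $T$ from Theorem \ref{generic}. We must show that $\II(A)\subseteq\OO(A)$, so let $\phi(x,b)\in\II(A)$. We may assume that $b$ consists of $\ell\geq1$ distinct points. By $\omega$-categoricity and finite additivity, we may also assume that $\phi(x,y)$ isolates a complete type and that $\phi(x,b)$ is consistent. Then there is $m$ such that $\phi(a,b)$ holds exactly when $(a,b)$ has pattern $\pi_{\ell,m}$. We apply Proposition \ref{criterion} to $\phi(x,b)$ and $\chi(x,\alpha)=c(x,\alpha)\in[3]^m$.

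Fix $k\geq2$, and orient $\Gamma_k$ from the centres to the leaves. Let $A_0\subseteq A$ be finite, and put $E=\cl(A_0)$ and $B=\cl(Eb)$. In the setting of Lemma \ref{forest}, define, for non-empty $X\subseteq B$,
\[c(X,\alpha_u)=\begin{cases}(2,\dots,2)&\text{if $u$ is a leaf and }X\not\subseteq E,\\(1,\dots,1)&\text{otherwise.}\end{cases}\]
Since $E\subseteq\acl(A)$, no solution of $\phi(x,b)$ is contained in $E$. So the hypothesis of the lemma holds. Embed the resulting $D$ over $B$ as a closed subset of $\MM$.

We have $R_{\ell,m}(b,\alpha_u,\alpha_v)$ for each arc $(u,v)$. By (K2) in $\MM$, every solution $a$ of $\phi(x,b)$ in $\MM$ satisfies $c(a,\alpha_u)\neq c(a,\alpha_v)$. This is condition (i) of Proposition \ref{criterion}. Every $X\subseteq E$ gives colour $1$ to all new points. So by Lemma \ref{forest}(b) and Theorem \ref{generic}, all pairs $(\alpha_u,\alpha_v)$ with $u,v$ distinct and non-adjacent have the same type over $E$. This is condition (ii) over $A_0$.

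Neither $m$ nor $k$ depends on $A_0$. By compactness there are tuples satisfying (i), and satisfying (ii) over all of $A$. Hence $\phi(x,b)\in\OO(A)$.
\end{proof}

Equivalently, every $A$-invariant measure is finitely satisfiable in $\acl(A)$. The following cases are immediate.

\begin{corollary}\label{bases}
In $T$, for any non-empty finite tuple of variables:
\begin{enumerate}[label=(\alph*)]
\item there is no $\emptyset$-invariant Keisler measure;
\item for finite $A$, every $A$-invariant measure concentrates on the finitely many tuples from $\acl(A)$;
\item for algebraically closed $A$, a measure is $A$-invariant if and only if it is finitely satisfiable in $A$. In particular, the global types invariant over a model are exactly its coheirs.
\end{enumerate}
\end{corollary}

Recall that $\mu$ is \textbf{definable} if it is invariant over some small model $N$ and, for each $\phi(x,y)$, the map $\tp(b/N)\mapsto\mu(\phi(x,b))$ is continuous. Given Corollary \ref{bases}, we can argue much as Conant and Gannon \cite{CG} do for measures on the random graph which are both definable and finitely satisfiable.

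\begin{corollary}\label{definable}
In $T$, every definable Keisler measure is a countable convex combination of realised types. In particular, every definable global type is realised.
\end{corollary}
\begin{proof}
Let $\mu$ be definable over $N$. It is finitely satisfiable in $N$ by Corollary \ref{bases}. Let $\phi(x,y)$ be $c(x,y)=1$, with $y$ a single variable, and fix $\varepsilon>0$. By continuity and compactness, there is a finite non-empty closed $E\subseteq N$ such that $|\mu(\phi(x,a))-\mu(\phi(x,a'))|<\varepsilon$ whenever $a\equiv_Ea'$.

There are points $a\equiv_Ea'$ such that, for all finite non-empty $X\subseteq N$, we have $c(X,a)=1$, while $c(X,a')=1$ if and only if $X\subseteq E$. Indeed, by compactness it is enough to arrange this for the subsets $X$ of a finite closed $B$ with $E\subseteq B\subseteq N$. Apply Lemma \ref{forest} to two isolated vertices $u,v$, giving the entries of $\alpha_u$ and $\alpha_v$ the colours required of $a$ and $a'$ respectively. Then $\alpha_u\alpha_v\equiv_E\alpha_v\alpha_u$, and we take first entries.

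By finite satisfiability, $\mu(\phi(x,a))=1$ and $\mu(\phi(x,a'))=\mu(E^x)$. So the finite set $E^x$ has measure greater than $1-\varepsilon$. As $\varepsilon$ was arbitrary, the result follows.
\end{proof}

\subsection{Imaginaries}

No further invariant measures appear in $T^{eq}$. We first prove weak elimination of imaginaries, using Hrushovski's method of deriving it from the independence theorem (see \cite{CH}).

\begin{lemma}\label{wei}
If $e\in\MM^{eq}$ and $C=\acl^{eq}(e)\cap\MM$, then $e\in\dcl^{eq}(C)$.
\end{lemma}
\begin{proof}
Write $e=f(a)$, with $a$ a real tuple and $f$ a $\emptyset$-definable function. Then $C\subseteq\cl(a)$ is finite and closed. By Neumann's lemma, there are $a_1,a_2\models\tp(a/Ce)$ with $\cl(a_1)\cap\cl(a_2)=C$. Choose them with $r=d(a_2/a_1)$ maximal. Take $a_3\equiv_{\cl(a_1)}a_2$ independent from $a_2$ over $a_1$. Then $a_3\models\tp(a/Ce)$ and $\cl(a_3)\cap\cl(a_2)=C$. Maximality gives $d(a_3/a_2)\leq r$, and so
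\[d(a_3/a_1)=d(a_3/a_2)=d(a_3/a_1a_2)=r.\]

Let $U=\cl(a_1a_2)$ and $V_i=\cl(a_ia_3)$ for $i=1,2$. By independence, $V_i\cap U=\cl(a_i)$. Submodularity gives $\delta(V_i\cup U)\leq\delta(U)+r=d(Ua_3)$, so equality holds, and every edge in $V_i\cup U$ lies in $V_i$ or in $U$. Put $W=V_1\cap V_2$. Then $W\cap U=C$, and every edge in $W\cup U$ lies in $W$ or in $U$. Applying submodularity to $V_1\cup U$ and $V_2\cup U$, we get
\[\delta(W)+\delta(U)-\delta(C)=\delta(W\cup U)\leq2(\delta(U)+r)-\delta(V_1\cup V_2\cup U)\leq\delta(U)+r.\]
As $Ca_3\subseteq W$, it follows that $d(a_3/C)\leq r$. Thus $a_3$ and $a_1$ are independent over $C$, and $f(a_3)=f(a_1)$.

Suppose that $e\notin\dcl^{eq}(C)$. Then $f$ differs on two realisations of $\tp(a/C)$. Comparing these with a third one, independent from both over $C$, we find $C$-independent realisations $b_1,b_2$ with $f(b_1)\neq f(b_2)$. The independence theorem over $C$ gives $a^*$ with $a^*b_i\equiv_Ca_3a_1$ for $i=1,2$. Then $f(b_1)=f(a^*)=f(b_2)$, a contradiction.
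\end{proof}

\begin{corollary}\label{eq}
For every small $A\subseteq\MM^{eq}$, a formula of $T^{eq}$ is universally measure zero over $A$ if and only if it has no solution in $\acl^{eq}(A)$.
\end{corollary}
\begin{proof}
Let $\mu$ be $A$-invariant with $\mu(\phi(x,b))>0$. We need a solution in $\acl^{eq}(A)$. There are finitely many types in $x$ over $\emptyset$. By conditioning, we may assume that $\mu$ concentrates on one of them, $p$, and that $\phi(x,b)$ implies $p$. If $p$ is algebraic we are done. Otherwise, Lemma \ref{wei} gives a complete type $p'$ of real tuples and a $\emptyset$-definable map $f$ from $p'(\MM)$ onto $p(\MM^{eq})$ whose fibres have a constant finite size $k$. Define a Keisler measure by
\[\nu(Y)=\frac1k\int|Y\cap f^{-1}(x)|\,\mathrm{d}\mu(x).\]
Let $A'=\acl^{eq}(A)\cap\MM$. By Lemma \ref{wei}, $A\subseteq\dcl^{eq}(A')$, so $\nu$ is $A'$-invariant. It is positive on the preimage of $\phi(x,b)$ under $f$. By Theorem \ref{main}, this preimage contains a tuple $a$ from $A'$, and $f(a)$ is the required solution.
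\end{proof}

\subsection{A finite language}

We can code $\mathcal{L}$ by finitely many relations, in the manner of Hrushovski's encoding \cite[\S7.4]{Hodges}. A separate sort of codes might carry new invariant measures, so we place the codes inside the structure itself.

\begin{theorem}\label{finite}
There is a theory in a finite relational language satisfying Theorem \ref{main} and Corollaries \ref{bases}, \ref{definable} and \ref{eq}.
\end{theorem}
\begin{proof}
Let $\mathcal{L}_0$ consist of unary relations $\mathrm{First}$ and $\mathrm{Last}$, binary relations $\mathrm{Next}$ and $\mathrm{Link}$, and a $4$-ary relation $H$. List $\mathcal{L}$ as $Q_1,Q_2,\dots$, with arities $r_1,r_2,\dots$, and choose $n_1<n_2<\cdots$ with $n_j\geq r_j$. For $|z|=n_j$ and $|y|=r_j$, let $\gamma_j(z,y)$ be
\begin{multline*}
\mathrm{First}(z_1)\wedge\mathrm{Last}(z_{n_j})\wedge\bigwedge_{i<n_j}\mathrm{Next}(z_i,z_{i+1})\\
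\wedge\bigwedge_{i\leq r_j}\mathrm{Link}(z_i,y_i)\wedge\bigwedge_{w,w',w''\in zy}H(z_1,w,w',w'').
\end{multline*}
Repeat the construction with coloured hypergraphs expanded to $\mathcal{L}\cup\mathcal{L}_0$. The new relations are recorded in patterns but do not count as edges. Add to the definition of $\K$ the condition
\begin{enumerate}[leftmargin=3em]
\item[(K3)] $\gamma_j(z,y)$ implies $Q_j(y)$, for every $j$.
\end{enumerate}

Proposition \ref{namalg} still holds for $n\leq3$, if we give $D$ just the $\mathcal{L}_0$-relations of the $B_s$. Indeed, suppose that $\gamma_j(z,y)$ holds in $D$. Because of $H$, any three entries of $zy$ lie in a common $B_s$. There are at most three maximal $B_s$, so one of them contains all of $zy$, and (K3) follows. Lemma \ref{forest} still holds if we add no $\mathcal{L}_0$-relations. Apart from the assertion of $n$-amalgamation for $n>3$, all the proofs in this section now apply unchanged.

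It remains to see that $Q_j(y)$ implies $\exists z\,\gamma_j(z,y)$ in the new generic structure, for then this structure is interdefinable with its $\mathcal{L}_0$-reduct. Suppose that $Q_j(a)$ holds, and let $B=\cl(a)$. Apply Lemma \ref{forest} to a forest without arcs, obtaining $D$ with a tuple $z$ of $n_j$ distinct new points. Add exactly the atomic relations in $\gamma_j(z,a)$. Each has a new first entry, so $B$ is unchanged. Condition (K1) is unaffected. So is (K2), since all edges lie in $B$ and $c(X,\cdot)$ is safe for $X\not\subseteq B$.

For (K3), suppose that $\gamma_i(z',y')$ holds. If $z'_1\in B$, then $H$ forces all of $z'y'$ into $B$. If $z'_1\notin B$, then $\mathrm{First}$, $\mathrm{Next}$ and $\mathrm{Last}$ force $z'=z$ and $i=j$, and $\mathrm{Link}$ forces $y'=a$. In both cases $Q_i(y')$ holds. So $B\leq D\in\K$, and the extension property provides the witness $z$.
\end{proof}

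\subsection{Conclusions}

Supersimplicity, $\omega$-categoricity, rank $1$ and independent $n$-amalgamation for all $n$, taken together, guarantee no invariant measures beyond those which finite satisfiability provides in every theory.

Our examples, like those of \cite{Marimon} and unlike those of \cite{BJM}, are not one-based. If an edge $R_{\ell,m}(b,\alpha,\beta)$ forms a closed set containing no other edge, then $b\alpha$ and $\beta$ are disjoint closed sets which are dependent. We also do not claim that the structure of Theorem \ref{finite} is homogeneous in its finite language. Lemma \ref{safe} relies on the sparsity of the edges, and we have no substitute for it when forking is trivial. We therefore leave the following questions open.

\begin{question}
Is there a one-based simple $\omega$-categorical theory with infinite models in which $\OO(A)=\II(A)$ for all $A$?
\end{question}

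\begin{question}
Is there a one-based simple $\omega$-categorical theory with no $\emptyset$-invariant Keisler measure?
\end{question}

\end{document}
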